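\documentclass{article}
\usepackage{amsmath,bm}
\newcommand{\uu}{{\bf u}}
\newcommand{\mm}{{\bf m}}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\ff}{{\bf f}}
\newcommand{\nn}{{\bf n}}
\newcommand{\curl}{\nabla\times}
\begin{document}
\title{The reflection-antisymmetric K\'arm\'an-Howarth equation\\ for compressible turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the reflection-antisymmetric K\'arm\'an-Howarth equation and the 2/15ths law of helical turbulence to fully compressible flows. When velocities are weighted by the density, the equation keeps its form at every Mach number and for every equation of state. It contains no pressure, dilatation, baroclinic or bulk-viscous term. It does not require isotropy, and it allows shocks and vacuum. For a steady flow driven by a smooth body force we obtain the 2/15ths law with explicit error bounds. For a flow driven by a white-in-time acceleration, the third-order correlation is fixed by the density correlation, and the coefficient $2/15$ becomes $2/[3(D+2)]$, where $D$ is the correlation dimension of the mass. We also show that no other balance for the two-point momentum correlation is both free of an arbitrary pressure and confined to a single closed surface of separations.
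\end{abstract}

\section{Introduction}
The equation of von K\'arm\'an and Howarth \cite{KH} led Kolmogorov \cite{K41} to the 4/5ths law for incompressible turbulence. Flows without mirror symmetry obey a second exact law, found by Chkhetiani \cite{Chkh} and L'vov et al.\ \cite{LPP} (see also \cite{GPP}),
\begin{equation}
\langle \delta u_L\,(\uu'\times\uu)_L\rangle=\frac{2}{15}\,h\,r^2 .
\label{old}
\end{equation}
Here a prime denotes the value at $\xx+\rr$, $\delta\uu=\uu'-\uu$, the subscript $L$ denotes the component along $\rr$, and $h$ is the dissipation rate of the helicity $\langle\uu\cdot\bm\omega\rangle/2$. Kurien \cite{Kur} showed that Eq.~(\ref{old}) follows from the antisymmetric part of the K\'arm\'an-Howarth equation, using velocity correlations alone. Later work studied the law numerically \cite{KTM} and related the helicity defect of weak solutions to third-order structure functions \cite{BT}. All of these works assume constant density.

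In compressible flow the known exact relations are more complicated. Those for the energy contain pressure or dilatation terms \cite{GB,ED}. Falkovich, Fouxon and Oz \cite{FFO} obtained a simpler one from the stationarity of the momentum correlation, but for a general equation of state it still contains the pressure. Wagner et al.\ \cite{WFKN} found that this relation must be modified when the flow is driven by an acceleration, and proposed an approximate version containing the density correlation. Soulard and Briard \cite{SB} removed the pressure by a nonlocal projection of the momentum onto its solenoidal part; their relation has additional dilatational terms. These relations are all even under reflection.

For helicity in compressible flow there are numerical studies of the cascade \cite{Yan} and conservation criteria for barotropic fluids \cite{WXY}. Boutros and Gibbon \cite{BG} observed that the pressure does not affect the integral of $\rho\uu\cdot\curl(\rho\uu)$ in smooth flows, although this integral is not conserved. We know of no compressible version of Eq.~(\ref{old}).

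In this paper we derive one. We were motivated by an elementary fact: pressure exerts no torque on a ball of fluid about its center. The antisymmetric K\'arm\'an-Howarth equation turns out to be the angular momentum balance of such a ball, correlated with the momentum at the center. It therefore depends neither on incompressibility nor on conservation of helicity. We take the use of momentum correlations from \cite{FFO}, the antisymmetrization from \cite{Kur}, and the role of the density correlation from \cite{WFKN}.

In section 2 we define the density-weighted correlations. In section 3 we derive their dynamical equation, Eq.~(\ref{main}), and two scaling laws, Eqs.~(\ref{law1}) and (\ref{law2}), and we show in what sense the equation is unique. Section 4 is a summary and discussion. The Appendix treats weak solutions and gives an exact example.

\section{The symmetry and parity properties of the density-weighted correlation functions}
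Let $\rho\ge0$ be the density and $\mm=\rho\uu$ the momentum. We use only the momentum equation,
\begin{equation}
dm_\alpha+\partial_\gamma T_{\alpha\gamma}\,dt=f_\alpha\,dt+\rho\,dw_\alpha,
\qquad
T_{\alpha\gamma}=\rho u_\alpha u_\gamma+p\,\delta_{\alpha\gamma}-\sigma_{\alpha\gamma}.
\label{mom}
\end{equation}
The pressure $p$ is an arbitrary scalar field and the viscous stress $\sigma$ is symmetric. There are two kinds of forcing, either of which may be absent. The first is a force per unit volume $\ff$. The second is an acceleration which is Gaussian and white in time, with smooth covariance
\begin{equation}
\langle dw_\alpha(\xx)\,dw_\beta(\xx+\rr)\rangle=C_{\alpha\beta}(\rr)\,dt .
\end{equation}

We assume that the fields are jointly homogeneous. Any periodic flow qualifies if $\langle\cdot\rangle$ includes the spatial average. We also assume that the integrals over a ball of $\rho$, $|\mm|$, $\rho|\uu|^2$, $|p|$, $|\sigma|$ and $|\ff|$ have finite second moments, locally integrable in time. No smoothness is assumed, so equations in $r$ and $t$ hold as distributions and formulas for $S(r)$ hold for almost every $r$.

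We write $\nn=\rr/r$. The symbol $\langle\cdot\rangle_\circ$ includes an average over $\nn$, which is redundant in isotropic flow. The average of a field $X$ over the ball of radius $r$ centered at $\xx$ is $[X]_r$.

\subsection{The second-order correlation tensor}
The momentum correlation $R_{\alpha\beta}(\rr)=\langle m_\alpha m'_\beta\rangle$ satisfies $R_{\alpha\beta}(\rr)=R_{\beta\alpha}(-\rr)$. We measure its antisymmetric part by
\begin{equation}
H(r)=\tfrac12\langle\rho\rho'\,(\uu\times\uu')_L\rangle_\circ .
\end{equation}
In isotropic flow the antisymmetric part is exactly $H(r)\epsilon_{\alpha\beta\gamma}n_\gamma$.

For any vector field ${\bf v}$, the divergence theorem shows that the average of $\nn\times{\bf v}'$ over $\nn$ is $(r/3)[\curl{\bf v}]_r$. Hence
\begin{equation}
\langle(\mm\times{\bf v}')_L\rangle_\circ=-\frac r3\langle\mm\cdot[\curl{\bf v}]_r\rangle .
\label{stokes}
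\end{equation}
In particular,
\begin{equation}
H(r)=-\frac r3\,{\cal H}(r),\qquad {\cal H}(r)=\tfrac12\langle\mm\cdot[\curl\mm]_r\rangle .
\label{Hcal}
\end{equation}
Thus ${\cal H}(r)$ is the quantity of \cite{BG}, halved and coarse-grained at scale $r$. (The sign in Eq.~(\ref{Hcal}) is opposite to that in \cite{Kur}, where it is offset by the sign given to $\partial_t{\cal H}$.)

\subsection{The third-order correlation tensor}
The tensor $\langle\rho\rho'u_\alpha u_\gamma u'_\beta\rangle$ is symmetric in $\alpha,\gamma$. In isotropic flow its odd-parity part is therefore $S(r)(\epsilon_{\alpha\beta\kappa}n_\gamma+\epsilon_{\gamma\beta\kappa}n_\alpha)n_\kappa$, whether or not the flow is compressible. For general flows we define
\begin{equation}
S(r)=\tfrac12\langle\rho\rho'\,u_L(\uu\times\uu')_L\rangle_\circ .
\end{equation}
Exchanging the two points reverses $\nn$ and turns $u_L(\uu\times\uu')_L$ into $u'_L(\uu'\times\uu)_L$. The weight $\rho\rho'$ is unchanged, so
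\begin{equation}
\langle\rho\rho'\,\delta u_L\,(\uu'\times\uu)_L\rangle_\circ=4S(r).
\label{4S}
\end{equation}
Adding a constant ${\bf U}$ to the velocity changes this by $\langle\rho\rho'\delta u_L(\delta\uu\times{\bf U})_L\rangle_\circ$, which vanishes in isotropic flow.

The corresponding correlation of the viscous stress is
\begin{equation}
W(r)=\tfrac12\langle(\sigma\nn\times\mm')_L\rangle_\circ .
\end{equation}
The pressure has no such correlation, because $(p\nn\times\mm')\cdot\nn=0$ identically. Therefore
\begin{equation}
\langle(T\nn\times\mm')_L\rangle_\circ=2(S-W).
\label{key}
\end{equation}

\section{The antisymmetric K\'arm\'an-Howarth equation for compressible flow}
Equation (\ref{mom}), homogeneity and It\^o's formula give
\begin{equation}
\partial_tR_{\alpha\beta}=\partial_\gamma\langle T_{\alpha\gamma}m'_\beta\rangle-\partial_\gamma\langle m_\alpha T'_{\beta\gamma}\rangle+\Phi_{\alpha\beta},
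\label{tensor}
\end{equation}
where $\partial_\gamma$ now acts on $\rr$ and
\[
\Phi_{\alpha\beta}=\langle f_\alpha m'_\beta\rangle+\langle m_\alpha f'_\beta\rangle+\langle\rho\rho'\rangle C_{\alpha\beta}.
\]
The Appendix justifies this for weak solutions.

We integrate Eq.~(\ref{tensor}) against a compactly supported kernel with $K_{\alpha\beta}(\rr)=K_{\beta\alpha}(-\rr)$. Exchanging the two points shows that the two stress terms contribute equally, so
\begin{equation}
\frac{d}{dt}\int K_{\alpha\beta}R_{\alpha\beta}\,d^3r
=-2\int\partial_\gamma K_{\alpha\beta}\,\langle T_{\alpha\gamma}m'_\beta\rangle\,d^3r+\int K_{\alpha\beta}\Phi_{\alpha\beta}\,d^3r .
\label{tested}
\end{equation}
We choose $K_{\alpha\beta}=\epsilon_{\alpha\beta\kappa}r_\kappa\,q(r)$, where $q$ is smooth, constant near $r=0$ and zero for large $r$. Then
\begin{equation}
\partial_\gamma K_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}\,q+\epsilon_{\alpha\beta\kappa}n_\kappa n_\gamma\,r\frac{dq}{dr}.
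\end{equation}
The first term drops out because $T$ is symmetric, and the second is evaluated by Eq.~(\ref{key}). After division by $8\pi$,
\begin{equation}
\int_0^\infty r^3q\,(\partial_tH-F)\,dr=-2\int_0^\infty r^3\frac{dq}{dr}\,(S-W)\,dr ,
\label{weak}
\end{equation}
with $F=\frac12\langle\epsilon_{\alpha\beta\kappa}n_\kappa\Phi_{\alpha\beta}\rangle_\circ$. This is the weak form of
\begin{equation}
\boxed{\ \frac{\partial H}{\partial t}-\Big(2\frac{\partial S}{\partial r}+6\frac Sr\Big)=-\frac{2}{r^3}\frac{\partial}{\partial r}(r^3W)+F\ }
\label{main}
\end{equation}
which is the antisymmetric K\'arm\'an-Howarth equation for a compressible fluid. We have used neither an equation of state nor an energy equation.

The equation can be integrated without any assumption of regularity at $r=0$. In Eq.~(\ref{weak}) take $q(r)=\int_r^\infty\psi(s)\,ds$, with $\psi$ an arbitrary test function on $(0,\infty)$. This gives
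\[
2r^3(S-W)=\int_0^rs^3(\partial_tH-F)\,ds .
\]
By Eq.~(\ref{stokes}), $F=-r\,h(r)/3$, where
\begin{equation}
h(r)=\langle\mm\cdot[\curl\ff]_r\rangle-\frac{3}{2r}\langle\rho\rho'\,\epsilon_{\alpha\beta\kappa}n_\kappa C_{\alpha\beta}(\rr)\rangle_\circ
\label{hr}
\end{equation}
is the rate at which the forcing injects ${\cal H}(r)$. Thus
\begin{equation}
S(r)-W(r)=\frac{1}{6r^3}\int_0^rs^4\big(h(s)-\partial_t{\cal H}(s)\big)\,ds .
\label{integrated}
\end{equation}

We call a flow steady if its correlations do not depend on time. For a periodic flow of bounded mass and energy, an average over a time $\tau$ serves equally well, since the last term of Eq.~(\ref{integrated}) is then $O(1/\tau)$.

\subsection{The viscous term}
Only the traceless part $\sigma^\circ$ of the stress enters $W$. For a Newtonian fluid $\sigma^\circ=2\mu e^\circ$, where $e^\circ$ is the traceless rate of strain. Bulk viscosity is therefore absent from Eq.~(\ref{main}), and $W=0$ for weak solutions of the Euler equations.

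Suppose first that $\mu$ is constant. Then $\nabla\cdot\sigma$ is $\mu\Delta\uu$ plus a gradient, and the gradient drops out because $\partial_\alpha K_{\alpha\beta}=0$. Put $G(r)=\frac12\langle\rho'(\uu\times\uu')_L\rangle_\circ$. Since
\[
\Delta K_{\alpha\beta}=\epsilon_{\alpha\beta\kappa}n_\kappa\,r^{-3}\partial_r(r^4\partial_rq),
\]
the viscous part of Eq.~(\ref{tested}) is $-16\pi\mu\int r^4\,\partial_rq\;\partial_r(G/r)\,dr$. It also equals $16\pi\int r^3\,\partial_rq\;W\,dr$. Hence $W=-\mu r\,\partial_r(G/r)$, and Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\partial H}{\partial t}-\Big(2\frac{\partial S}{\partial r}+6\frac Sr\Big)=2\mu\Big(\frac{\partial^2G}{\partial r^2}+\frac2r\frac{\partial G}{\partial r}-\frac{2G}{r^2}\Big)+F .
\label{constmu}
\end{equation}
Only densities and velocities appear in $H$, $S$ and $G$. For $\rho=1$ and $F=0$ we have $G=H$, and Eq.~(\ref{constmu}) is the equation of \cite{Chkh,Kur}.

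Now let $\mu$ vary in any way, with $0\le\mu\le\mu_0$, and let $\varepsilon=\langle2\mu|e^\circ|^2\rangle$ be the shear dissipation. Then $\langle|\sigma^\circ|^2\rangle\le2\mu_0\varepsilon$. The average of $|\nn\times\sigma\nn|^2$ over $\nn$ is $(\frac13-\frac2{15})|\sigma^\circ|^2=\frac15|\sigma^\circ|^2$. Since $(\sigma\nn\times\mm')_L=\mm'\cdot(\nn\times\sigma\nn)$, the Schwarz inequality gives
\begin{equation}
|W(r)|\le\Big(\frac{\mu_0\,\varepsilon\,\langle|\mm|^2\rangle}{10}\Big)^{1/2}.
\label{W1}
\end{equation}

If the mass is strongly clustered, $\langle|\mm|^2\rangle$ may be very large. We then integrate over the ball first, use $|\nn\times\sigma\nn|\le|\sigma^\circ|$, and obtain
\begin{equation}
\frac3{r^3}\int_0^r|W(s)|\,s^2ds\le\Big(\frac{\mu_0\,\varepsilon\,M_r^2}{2}\Big)^{1/2},
\qquad M_r^2=\big\langle[\,|\mm|\,]_r^2\big\rangle .
\label{W2}
\end{equation}
Here $M_r^2\le\langle[\rho]_r[\rho|\uu|^2]_r\rangle$. Consequently $W\to0$ in the radial mean whenever
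\begin{equation}
\mu_0\,\varepsilon\,M_r^2\to0\quad\mbox{for each fixed } r .
\label{hyp}
\end{equation}
In a periodic box of fixed mass, this holds as $\mu_0\to0$ if the mean kinetic energy and dissipation stay bounded. It is the analogue of the condition used in \cite{BCPW} for the incompressible 4/5ths law.

\subsection{Derivation of the 2/15ths law}
Consider a steady flow driven by a smooth force $\ff$, with $C=0$. Define
\begin{equation}
h=\langle\mm\cdot\curl\ff\rangle,\qquad b=\langle|\mm|\rangle\,\sup|\Delta\,\curl\ff| .
\end{equation}
By Green's formula, $[X]_s-X$ is the convolution of $\Delta X$ with a nonnegative kernel. Taking $X=|\xx|^2$ shows that this kernel has integral $s^2/10$. Therefore $|h(s)-h|\le bs^2/10$, and Eq.~(\ref{integrated}) gives
\[
\Big|S-W-\frac{h}{30}r^2\Big|\le\frac{b}{420}r^4 .
\]
With Eqs.~(\ref{4S}) and (\ref{W1}) we arrive at
\begin{equation}
\boxed{\ \Big|\langle\rho\rho'\,\delta u_L(\uu'\times\uu)_L\rangle_\circ-\frac2{15}hr^2\Big|\le\frac{b\,r^4}{105}+\Big(\frac85\mu_0\,\varepsilon\,\langle|\mm|^2\rangle\Big)^{1/2}\ }
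\label{law1}
\end{equation}
This is the 2/15ths law for compressible flow, with the same coefficient as in Eq.~(\ref{old}). The constants in the bound do not depend on the Mach number or the equation of state.

To see the range of the law, take $h\sim\rho^2U^3/L^2$, $b\sim h/L^2$, $\varepsilon\sim\rho U^3/L$ and $\langle|\mm|^2\rangle\sim\rho^2U^2$. The two relative errors are then of order $r^2/L^2$ and $Re^{-1/2}L^2/r^2$, where $Re=\rho UL/\mu_0$. Both are small for $Re^{-1/4}L\ll r\ll L$.

In decaying flow one may assume, as in \cite{Chkh,Kur}, that $-\partial_t{\cal H}(s)$ equals a constant $h$ throughout the inertial range. Equation (\ref{integrated}) then gives the same law.

\subsection{The scaling law for flows driven by an acceleration}
Supersonic turbulence is usually driven by an acceleration. The force then inherits the small scales of the density, so that $b$ is large and Eq.~(\ref{law1}) is of little use. For a white-in-time acceleration, however, the law closes in another form.

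Let $\ff=0$. The function $\epsilon_{\alpha\beta\kappa}r_\kappa C_{\alpha\beta}(\rr)$ is smooth and even, and it vanishes at the origin. Suppose that the forcing is helical, and is statistically invariant under all rotations or under those of a cube. The quadratic Taylor term is then a multiple of $r^2$, so for some length $L$
\begin{equation}
\epsilon_{\alpha\beta\kappa}r_\kappa C_{\alpha\beta}(\rr)=-\frac23hr^2\big(1+\theta(\rr)\big),\qquad|\theta(\rr)|\le\frac{r^2}{L^2}.
\end{equation}
Here $h\,dt=\frac12\langle d{\bf w}\cdot\curl d{\bf w}\rangle$. Thus $h$ is the injection rate of the ordinary helicity $\langle\uu\cdot\bm\omega\rangle/2$, and it is known in advance.

Let $g(r)=\langle\rho\rho'\rangle_\circ$ be the density correlation. Since $\rho\rho'\ge0$, Eq.~(\ref{hr}) gives $|h(s)-hg(s)|\le|h|\,g(s)\,s^2/L^2$. For any steady flow, Eq.~(\ref{integrated}) therefore becomes
\begin{equation}
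S(r)-W(r)=\frac{h\,(1+\vartheta)}{6r^3}\int_0^rs^4g(s)\,ds,\qquad|\vartheta|\le\frac{r^2}{L^2}.
\label{closed}
\end{equation}
Up to the errors $W$ and $\vartheta$, the third-order correlation is determined by the density correlation. No decorrelation of density and velocity has been assumed.

Now let $\mu_0\to0$ under condition (\ref{hyp}), and suppose that $S$ and $g$ converge in the radial mean. The limits satisfy Eq.~(\ref{closed}) with $W=0$. Suppose that the limiting mass distribution has correlation dimension $D$, in the sense that $g(r)\sim Ar^{D-3}$ as $r\to0$, with $A>0$ and $0<D\le3$. Then $\int_0^rs^4g\,ds\sim r^5g(r)/(D+2)$, and
\begin{equation}
\boxed{\ \frac{\langle\rho\rho'\,\delta u_L(\uu'\times\uu)_L\rangle_\circ}{\langle\rho\rho'\rangle_\circ}\sim\frac{2}{3(D+2)}\,h\,r^2\qquad(r\to0)\ }
\label{law2}
\end{equation}
The left side is the mean of $\delta u_L(\uu'\times\uu)_L$ over pairs of mass elements a distance $r$ apart. Clustering leaves its exponent equal to 2 and changes only its coefficient. The coefficient is $2/15$ for space-filling mass, $1/6$ for sheets and $2/9$ for filaments.

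In a periodic box the noise makes the total momentum diffuse, and one usually subtracts the mass-weighted mean acceleration. Write $d{\bf w}=\sum_k{\bf a}_k(\xx)\,d\beta_k$ with independent Brownian motions $\beta_k$, and let $\bar{\bf a}_k$ be the mass-weighted mean of ${\bf a}_k$. The subtraction replaces ${\bf a}_k\times{\bf a}_k'$ by ${\bf a}_k\times{\bf a}_k'-\bar{\bf a}_k\times\delta{\bf a}_k$ inside the average in Eq.~(\ref{hr}). It changes $h(r)$ by at most
\[
\frac32\,\sup\Big(\sum_k|\nabla{\bf a}_k|^2\Big)^{1/2}\,\Big\langle\rho\rho'\Big(\sum_k|\bar{\bf a}_k|^2\Big)^{1/2}\Big\rangle_\circ .
\]
This finite-size correction is small when the density has little weight in the forced Fourier modes.

\subsection{Uniqueness of the pressure-free law}
Equation (\ref{integrated}) is free of the pressure, and it involves the third-order correlation on one sphere only. We now show that no other balance of the form (\ref{tested}) has both properties, even if the sphere is replaced by another surface.

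The pressure term in Eq.~(\ref{tested}) is $-2\int\partial_\alpha K_{\alpha\beta}\langle p\,m'_\beta\rangle\,d^3r$. If $p$ and $\mm$ are unconstrained, $\langle p\,\mm'\rangle$ can be any Fourier mode with any polarization. The term therefore vanishes identically only if
\begin{equation}
\partial_\alpha K_{\alpha\beta}=0 .
\label{c1}
\end{equation}
The inertial term involves only separations on a surface $\Sigma$ precisely when
\begin{equation}
\partial_\gamma K_{\alpha\beta}+\partial_\alpha K_{\gamma\beta}=0\quad\mbox{off }\Sigma .
\label{c2}
\end{equation}

{\em Let $\Sigma$ be a smooth, connected, closed surface, symmetric under $\rr\to-\rr$. Let $K\ne0$ be bounded and compactly supported, with $K_{\alpha\beta}(\rr)=K_{\beta\alpha}(-\rr)$. If Eqs.~(\ref{c1}) and (\ref{c2}) hold, then $\Sigma$ is a sphere about the origin, and $K$ is a multiple of $\epsilon_{\alpha\beta\gamma}r_\gamma$ inside $\Sigma$ and zero outside.}

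To prove this, note that by Eq.~(\ref{c2}) each column of $K$ is a rigid motion on each side of $\Sigma$. Outside, it vanishes because the support is compact. Inside,
\[
K_{\alpha\beta}=A_{\alpha\beta}+B_{\alpha\beta\gamma}r_\gamma,\qquad B_{\alpha\beta\gamma}=-B_{\gamma\beta\alpha}.
\]
The exchange symmetry makes $A$ symmetric and gives $B_{\alpha\beta\gamma}=-B_{\beta\alpha\gamma}$. Hence $B$ is totally antisymmetric, $B_{\alpha\beta\gamma}=\lambda\epsilon_{\alpha\beta\gamma}$.

Let ${\bf N}$ be the unit normal to $\Sigma$. Equation (\ref{c1}) requires $N_\alpha K_{\alpha\beta}=0$ on $\Sigma$, that is, $A{\bf N}+\lambda\,\rr\times{\bf N}=0$. It follows that ${\bf N}\cdot A{\bf N}=0$. The normal of a closed surface takes every direction, so $A=0$ and $\lambda\neq0$. Then $\rr\times{\bf N}=0$, so $r$ is constant on $\Sigma$. This completes the proof.

For this kernel $\int K_{\alpha\beta}R_{\alpha\beta}\,d^3r=-\lambda\langle\mm\cdot{\bf J}\rangle$, where ${\bf J}$ is the angular momentum of the ball about its center. This is the interpretation given in the Introduction.

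Special constraints can remove the pressure in other ways. Incompressibility does so in the 4/5ths law, and the steady continuity equation does so in the relation of \cite{FFO} when $p\propto\rho$. The relation of \cite{SB} uses a nonlocal kernel.

\section{Conclusion}
The antisymmetric K\'arm\'an-Howarth equation holds for any homogeneous fluid with a symmetric stress. It covers gases with shocks and heat conduction, and incompressible mixtures of variable density. Magnetic fields are included by adding $B_\alpha B_\gamma$ to $\sigma_{\alpha\gamma}$ and the magnetic pressure to $p$. The laws then hold for $S-\frac12\langle\rho'B_L({\bf B}\times\uu')_L\rangle_\circ$ in place of $S$.

Equations (\ref{main}), (\ref{law1}) and (\ref{closed}) hold at finite viscosity. The inviscid law (\ref{law2}) assumes a steady state and condition (\ref{hyp}). We have not derived these hypotheses from the dynamics, and we do not predict $D$. Since $h$ is set by the forcing and $D$ can be measured from the density, Eq.~(\ref{law2}) can be tested with no adjustable parameter.

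The interpretation of the law differs from the incompressible case in one respect. At constant density a smooth flow has $S=o(r^2)$, so the law with $h\ne0$ signals a cascade. In a compressible flow, compression and density gradients also contribute to $S$ at order $r^2$, as the Appendix shows. The law fixes the total without saying how it is divided.

\appendix
\section{Appendix}
We first justify Eq.~(\ref{tensor}) for weak solutions. As usual, these are taken to be adapted to the noise and weakly continuous in time. For $X,Y$ among the fields of section 2 and a ball $B$ about the origin, homogeneity gives
\[
\int_B\langle|X||Y'|\rangle\,d^3r\le\frac1{|B|}\Big\langle\int_B|X|\int_{2B}|Y|\Big\rangle .
\]
All the correlations are therefore locally integrable in $\rr$ and $t$.

Let a tilde denote convolution with a smooth, even, compactly supported mollifier $\phi$. At each point,
\[
d\tilde m_\alpha=(-\partial_\gamma\tilde T_{\alpha\gamma}+\tilde f_\alpha)\,dt+dZ_\alpha ,
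\]
where $dZ=\phi*(\rho\,d{\bf w})$ defines a square-integrable martingale. The mean rate of covariation of $Z_\alpha(\xx)$ and $Z_\beta(\xx+\rr)$ is $\phi*\phi*(\langle\rho\rho'\rangle C_{\alpha\beta})$.

Apply It\^o's formula to $\tilde m_\alpha\tilde m'_\beta$. By Doob's inequality, the supremum of $|\tilde\mm|$ over a bounded time interval has a finite second moment. The Burkholder-Davis-Gundy inequality then shows that the stochastic integrals have mean zero. Since $\langle\tilde X\tilde Y'\rangle=\phi*\phi*\langle XY'\rangle$, taking the mean gives Eq.~(\ref{tensor}) convolved with $\phi*\phi$. Letting $\phi$ tend to a delta function proves Eq.~(\ref{tensor}).

We next check the coefficient independently for smooth fields. Expand $\mm'$ in powers of $r$ in the definition of $S$. The constant term vanishes by the symmetry of $\rho u_\alpha u_\gamma$, and the odd terms vanish on averaging over $\nn$. The average of $n_\gamma n_\kappa n_in_j$ is $(\delta_{\gamma\kappa}\delta_{ij}+\delta_{\gamma i}\delta_{\kappa j}+\delta_{\gamma j}\delta_{\kappa i})/15$, so
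\begin{align}
\lim_{r\to0}\frac{30\,S}{r^2}&=\langle(\curl\mm)\cdot\nabla\cdot(\rho\uu\uu)\rangle\nonumber\\
&=\big\langle\rho^2(\uu\cdot\bm\omega)\,\nabla\cdot\uu+\tfrac12\rho|\uu|^2\,\bm\omega\cdot\nabla\rho\big\rangle .
\label{smooth}
\end{align}
The second line uses $\curl\mm=\rho\bm\omega+\nabla\rho\times\uu$, the identity $\uu\cdot\nabla\uu=\bm\omega\times\uu+\nabla|\uu|^2/2$, and one integration by parts. It agrees with the source terms found in \cite{BG}.

Finally, we give exact steady solutions of the compressible Navier-Stokes equations which realize Eq.~(\ref{law1}) with $h\ne0$ in the inviscid limit. Take constant viscosities, any smooth pressure law $p(\rho)$, and fields depending only on $z$. With $0<c<1$, $j\neq0$ and real $a\ne0$, set
\begin{gather*}
\rho=\rho_0(1+c\sin kz),\qquad u_3=j/\rho,\qquad
u_1+iu_2=a\sum_{l=1}^2\frac{e^{ilkz}}{1-i\mu lk/j},\\
f_1+if_2=ijka\,(e^{ikz}+2e^{2ikz}),\qquad f_3=\partial_z\big(j^2/\rho+p(\rho)-\sigma_{33}\big).
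\end{gather*}
The continuity equation holds because $m_3=j$ is constant, and the third momentum equation holds by the choice of $f_3$. With $V=u_1+iu_2$, the other two read $j\,\partial_zV-\mu\,\partial_z^2V=f_1+if_2$, which is satisfied mode by mode.

All the fields converge smoothly as the viscosities tend to zero, and $\curl\ff$ does not depend on the viscosities. The viscous error in Eq.~(\ref{law1}) therefore tends to zero. In the limit,
\[
h=-j\,\langle\rho\,{\rm Im}(\bar V\partial_z^2V)\rangle=3jk^2a^2\langle\rho\sin kz\rangle=\tfrac32\,jk^2a^2\rho_0c\ne0 .
\]
Equation (\ref{smooth}) gives the same value, since $\bm\omega\cdot\nabla\rho=0$, $\uu\cdot\bm\omega=-3ka^2(1+\cos kz)$ and $\rho^2\nabla\cdot\uu=-j\rho_0ck\cos kz$.

The viscous error in Eq.~(\ref{law1}) cannot be omitted in general. For constant density and $u_3=0$, the force $f_1+if_2=f_0e^{ikz}$ drives the laminar flow $V=f_0e^{ikz}/(\mu k^2)$. This flow has $S=0$ and $h\ne0$, and it violates condition (\ref{hyp}).

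\end{document}
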